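\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}

\title{Log-Concavity of Multivariate GGC and Dirichlet Means,\\ with Applications to Self-Decomposable Exponential Families\\ and Occupation Times of Bessel Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
We determine, in every dimension, which generalized gamma convolutions (GGC) are log-concave. The Thorin measure must have bounded support and give mass at least one to each non-zero extreme point of the convex hull of its support and the origin. The rest of the measure is arbitrary. It follows that a GGC is log-concave as soon as all its one-dimensional marginals are. Likewise, a vector Dirichlet mean of real order $\theta$ obeys the Brunn--Minkowski inequality of a $(\theta-1)$-dimensional simplex exactly when its parameter spans a polytope whose vertices have mass at least one. The method also classifies the log-concave exponential families of self-decomposable laws: the Laplace transform must blow up at least like a simple pole at the boundary of its domain, and this forces the domain to be locally polyhedral. Applications are given to Dirichlet posteriors, tilted Linnik laws and occupation times of skew Bessel processes and bridges.

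\smallskip
\emph{Keywords and phrases.} Brunn--Minkowski inequality, Dirichlet mean, exponential tilting, log-concavity, self-decomposability, Thorin class.
\end{quote}

\section{Introduction}

James (2006) used the correspondence between generalized gamma convolutions (GGC) and Dirichlet means, together with exponential tilting, to compute the densities of many Linnik and occupation time laws. Outside such special families the inversion formula of Cifarelli and Regazzini (1990) is an integral with an oscillating factor, from which the shape of the density is hard to read. For vectors of means the difficulty is greater. Here we ask which of these laws are log-concave, and give a complete answer for GGC in all dimensions.

The simplest instance concerns $X=\sum_j G_{a_j}v_j$, where the $v_j\in\R^d$ are distinct and the $G_{a_j}$ are independent gamma variables with shapes $a_j>0$. By Pr\'ekopa (1973), $X$ is log-concave if every $a_j\ge1$. Theorem 4.1 shows that
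\begin{quote}
\emph{$X$ is log-concave if and only if $a_j\geq 1$ whenever $v_j\neq0$ is a vertex of $\conv\{0,v_1,\dots,v_n\}$.}
\end{quote}
The theorem allows an arbitrary Thorin measure and an arbitrary independent log-concave summand. Theorem 4.2 extends the classification to all laws whose exponential tilts are self-decomposable. Theorem 5.1 is the counterpart for Dirichlet means, and Section 6 treats occupation times. The main tool, Theorem 3.1, says that a log-concave law stays log-concave when convolved with any member of a large class of infinitely divisible laws. These laws may have atoms or unbounded densities, and the class depends only on the domain of the Laplace transform of the log-concave law.

On the line, log-concave infinitely divisible laws were studied by Yamazato (1982, 1995). The second paper treats a class containing the GGC, and we claim no novelty for the classification of log-concave GGC when $d=1$. See Gaunt and Ouimet (2026) for recent explicit cases. The concavity of Dirichlet mean densities with integer parameters, that is of simplex splines, follows from Brunn's theorem, an idea going back to Curry and Schoenberg (1966). To our knowledge no necessary and sufficient condition was known for $d\ge2$. We do not settle whether every multivariate GGC, and in particular every stable law, is unimodal.

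\section{Vector GGC, Dirichlet means and log-concave laws}

Let $\nu$ be a measure on $\R^d\setminus\{0\}$ with $\int\log(1+|v|^2)\,\nu(dv)<\infty$. We say that $X$ is GGC$(\nu)$ if it is infinitely divisible with L\'evy measure
\begin{equation}\label{ggc}
\Lambda(B)=\int\nu(dv)\int_0^\infty \I(tv\in B)\,t^{-1}e^{-t}\,dt .
\end{equation}
Any shift and any Gaussian component are allowed. These laws form the Thorin class of Barndorff-Nielsen, Maejima and Sato (2006). As in James (2006), the Thorin measure $\nu$ is placed on scales rather than rates, so $\sum_jG_{a_j}v_j$ has $\nu=\sum_ja_j\delta_{v_j}$.

Now let $\nu$ be a finite measure on $\R^d$ with total mass $\theta>0$ and a finite logarithmic moment. The Dirichlet mean $M(\nu)=\int v\,P(dv)$ is the mean of a Dirichlet process $P$ with parameter $\nu$ (Ferguson 1973). Since $P$ is a gamma process divided by its total mass $G_\theta$, and is independent of that mass,
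\begin{equation}\label{lift}
(G_\theta,\,G_\theta M(\nu))\ \text{ is GGC}(\hat\nu),\qquad \hat\nu=\text{the image of $\nu$ under } v\mapsto(1,v).
\end{equation}

A random vector is \emph{log-concave} if it has a log-concave density on the affine hull of its support. Constants count as log-concave. We use the following facts from Pr\'ekopa (1973) and Borell (1974, 1975). Integrating out some variables of a log-concave function gives a log-concave function. Log-concave laws are closed under affine maps, convolution and weak limits, and have finite exponential moments near the origin.

For any random vector $Z$ put
\[
L_Z(\xi)=\E[e^{\ip\xi Z}],\qquad \Theta(Z)=\{L_Z<\infty\},\qquad
K(Z)=\{v:\ip\xi v\le1\text{ for all }\xi\in\Theta(Z)\}.
\]
The set $\Theta(Z)$ is convex, and $\Theta(Z+Z')=\Theta(Z)\cap\Theta(Z')$ for independent summands. If $\Theta(Z)$ is a neighbourhood of $0$, then $K(Z)$ is a compact convex set containing $0$, and the bipolar theorem gives
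\begin{equation}\label{bipolar}
\max_{v\in K(Z)}\ip\xi v<1\quad\Longrightarrow\quad\xi\in\Theta(Z).
\end{equation}
Suppose that $X$ is infinitely divisible with L\'evy measure $\Lambda$. Then $\xi\in\Theta(X)$ if and only if $\int_{|x|>1}e^{\ip\xi x}\Lambda(dx)<\infty$. In that case the \emph{exponential tilt} $e^{\ip\xi x}\Pe(X\in dx)/L_X(\xi)$ is infinitely divisible with L\'evy measure $e^{\ip\xi x}\Lambda(dx)$; see Sato (1999, Theorem 25.17).

\begin{rem}
Throughout, the summands in a sum of random vectors are independent. An \emph{exposed point} of a compact convex set is the unique maximizer on it of some linear form. We use two classical facts: such a set is the convex hull of its extreme points, and each extreme point is a limit of exposed points. The second is Straszewicz's theorem; see Rockafellar (1970, Section 18).
\end{rem}

\section{Some calculus for log-concave laws}

Say that $Z$ satisfies the \emph{pole condition} if $\Theta(Z)$ is a neighbourhood of $0$ and
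\begin{equation}\label{pole}
\liminf_{s\uparrow1}\,(1-s)L_Z(s\xi)>0\qquad\text{for every boundary point $\xi$ of }\Theta(Z).
\end{equation}

\begin{lem}
\begin{enumerate}
\item[(i)] Let $Y$ have a positive log-concave density $f$ on $\R^d$, and let $v\in K(Y)$. Then $t\mapsto e^{t}f(x+tv)$ is nondecreasing for every $x$.
\item[(ii)] If $\ip\xi Z$ is log-concave for every $\xi$, then $Z$ satisfies the pole condition.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $V=-\log f$ is finite and convex. Since $f$ is integrable, $V(x)\ge a|x|-b$ for some $a>0$ and $b$. Let $\xi$ be a subgradient of $V$ at any point, so that $\ip\xi x\le V(x)+C$ for all $x$. For $0<s<1$,
\[
s\ip\xi x-V(x)\le sC-(1-s)V(x),
\]
whence $s\xi\in\Theta(Y)$. Thus every subgradient satisfies $\ip\xi v\le1$. Taking one at $x+tv$ gives $V(x+tv)-V(x)\le t$ for all $x$ and all $t\ge0$, as required.

(ii) Each coordinate of $Z$ has exponential moments near $0$, so the convex set $\Theta(Z)$ is a neighbourhood of $0$. If $\xi$ is on its boundary, then $s\xi\notin\Theta(Z)$ for $s>1$. Let $W=\ip\xi Z+N$ with $N$ standard normal. Then $W$ has a positive log-concave density $f$, and $1\in K(W)$. By (i), $f(w)\ge f(0)e^{-w}$ for $w\ge0$. Hence $e^{s^2/2}L_Z(s\xi)\ge f(0)/(1-s)$ for $0<s<1$.
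\end{proof}

The next lemma adds a single random jump.

\begin{lem}
Let $Y$ be log-concave and $v\in K(Y)$. Let $T$ have law proportional to
\begin{equation}\label{jump}
\delta_0(dt)+\epsilon\, e^{-t}\,\I(0<t<c)\,dt,\qquad \epsilon>0,\quad 0<c\le\infty .
\end{equation}
Then $Y+Tv$ is log-concave and $K(Y+Tv)\supset K(Y)$.
\end{lem}

\begin{proof}
The inclusion follows from $\Theta(Y+Tv)\subset\Theta(Y)$. Adding a small Gaussian vector to $Y$ leaves $K(Y)$ unchanged, so by taking a weak limit we may assume that $Y$ has a positive density $f$. The function
\[
H(x,t)=e^{-t}f(x-tv)
\]
is log-concave in $(x,t)$, and nonincreasing in $t$ by Lemma 3.1. Since $w_+=\max(w,0)$ is convex in $w$, these two properties show that $H(x,w_+)$ is log-concave in $(x,w)$. The density of $Y+Tv$ is proportional to
\[
H(x,0)+\epsilon\int_0^cH(x,t)\,dt=\epsilon\int_{-1/\epsilon}^{c}H(x,w_+)\,dw ,
\]
which is log-concave by Pr\'ekopa's theorem.
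\end{proof}

\begin{rem}
Combining monotonicity with a convex change of variable in Pr\'ekopa's theorem is a known device. See Cordero-Erausquin, Fradelizi and Maurey (2004) and Livshyts, Marsiglietti, Nayar and Zvavitch (2017), where the monotonicity comes from coordinate symmetries. Here it comes from the domain of the Laplace transform.
\end{rem}

Now consider L\'evy measures of the form
\begin{equation}\label{levy}
\Lambda(B)=\int\sigma(dv)\int_0^\infty\I(tv\in B)\,u_v(t)\,e^{-t}\,dt ,
\end{equation}
where $\sigma$ is a $\sigma$-finite measure on $\R^d\setminus\{0\}$, and $u_v(t)\in[0,\infty)$ is jointly measurable, and nonincreasing and right-continuous in $t$.

\begin{thm}
Let $Y$ be log-concave. Let $X$ be infinitely divisible with L\'evy measure \eqref{levy}, where $\sigma$ is carried by $K(Y)$. Then $X+Y$ is log-concave.
\end{thm}

\begin{proof}
Let $\mathcal A$ be the weak closure of the laws of finite sums $N+\sum_jT_jv_j$. Here $N$ is Gaussian, possibly degenerate and with any mean, $v_j\in K(Y)$, and each $T_j$ has a law of type \eqref{jump}. The class $\mathcal A$ is closed under convolution. By repeated use of Lemma 3.2, convolving any member of $\mathcal A$ with the law of $Y$ gives a log-concave law. It remains to show that the law of $X$ lies in $\mathcal A$.

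Let $\Lambda_{v,c}$ be the image of $e^{-t}\I(0<t<c)\,dt$ under $t\mapsto tv$. Write $u_v(t)=\mu_v((t,\infty])$ for a measure $\mu_v$ on $(0,\infty]$. Then
\[
\Lambda=\int\Lambda_{v,c}\,\pi(dv,dc),\qquad \pi(dv,dc)=\sigma(dv)\mu_v(dc).
\]
Take $\epsilon=a/n$ in \eqref{jump}. The sum of $n$ copies of $Tv$ converges to the compound Poisson law with L\'evy measure $a\Lambda_{v,c}$. So $\mathcal A$ contains the compound Poisson laws corresponding to finitely supported $\pi$.

Next let $A_n$ be the compact set of pairs $(v,c)$ with $v\in K(Y)$, $|v|\ge1/n$ and $1/n\le c\le\infty$. On $A_n$ the numbers $\Lambda_{v,c}(|x|\ge1/(2n^2))$ are bounded away from zero, so $\pi(A_n)<\infty$. For each $\xi$, the exponent $\int_0^c(e^{it\ip\xi v}-1)e^{-t}dt$ is continuous on $A_n$. Approximating $\pi|_{A_n}$ weakly by finitely supported measures, we see that $\mathcal A$ contains the compound Poisson law with L\'evy measure $\Lambda_n=\int_{A_n}\Lambda_{v,c}\,d\pi$. Finally $\Lambda_n\uparrow\Lambda$. After suitable shifts and the addition of the Gaussian component of $X$, these laws converge to that of $X$.
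\end{proof}

For the converse results we specialize \eqref{levy} to
\begin{equation}\label{ell}
u_v(t)=\ell_v(t)/t\quad\text{with $\ell_v$ nonincreasing, and put}\quad m(v)=\sigma(\{v\})\,\ell_v(\infty).
\end{equation}
For a GGC$(\nu)$ we have $\sigma=\nu$, $\ell_v\equiv1$ and $m(v)=\nu(\{v\})$. The next lemma identifies $m(v)$ as the order of a singularity of $L_X$.

\begin{lem}
Let $X$ be infinitely divisible with L\'evy measure given by \eqref{levy} and \eqref{ell}, and let $\supp\sigma$ be bounded.
\begin{enumerate}
\item[(i)] We have $\sum_v|v|^2m(v)\le\int|v|^2\ell_v(1)\,\sigma(dv)<\infty$.
\item[(ii)] Suppose that $\ip\xi{v_0}=1$ and that $\ip\xi v<1$ for all $v\in\supp\sigma\setminus\{v_0\}$. Then $s\xi\in\Theta(X)$ for $0\le s<1$, and
\[
\lim_{s\uparrow1}\frac{\log L_X(s\xi)}{-\log(1-s)}=m(v_0).
\]
\end{enumerate}
\end{lem}

\begin{proof}
A L\'evy measure integrates $|x|^2$ over bounded sets, and $\ell_v(t)\ge\ell_v(1)$ for $t\le1$. This gives (i).

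For (ii), let $\delta=\min(1,1/(2|\xi|))$ and note that $|v_0|>\delta$. Write $X\overset d=X'+X''$, where $X'$ is compound Poisson and carries the part of \eqref{levy} with $|v|\ge\delta$ and $t>1$. That part is finite by (i). In the L\'evy measure of $X''$, the part with $t\le1$ has bounded support. The part with $|v|<\delta$ and $t>1$ contributes to $\int_{|x|>1}e^{|\xi||x|}\Lambda(dx)$ at most
\[
\int\ell_v(1)\int_{1/|v|}^\infty t^{-1}e^{-t/2}\,dt\,\sigma(dv)\le4\int|v|^2\ell_v(1)\,\sigma(dv)<\infty .
\]
Thus $\log L_{X''}(s\xi)$ is bounded for $0\le s\le1$, and
\[
\log L_X(s\xi)=O(1)+\int_{|v|\ge\delta}\sigma(dv)\int_1^\infty t^{-1}e^{-(1-s\ip\xi v)t}\,\ell_v(t)\,dt .
\]
Let $J(s)=\int_1^\infty t^{-1}e^{-(1-s)t}dt$, so that $J(s)\sim-\log(1-s)$ as $s\uparrow1$. The inner integral divided by $J(s)$ is at most $\ell_v(1)$. It tends to $0$ if $v\ne v_0$, and to $\ell_{v_0}(\infty)$ if $v=v_0$. Dominated convergence finishes the proof.
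\end{proof}

\subsection{Distribution functions}

Theorem 3.1 also gives information about laws with heavy tails. Let $D$ be a closed convex cone that has interior points and contains no line.

\begin{cor}
Let $X$ be infinitely divisible with L\'evy measure
\[
\Lambda(B)=\int\sigma(dw)\int_0^\infty\I(rw\in B)\,u_w(r)\,dr,
\]
where $\sigma$ is carried by the unit vectors of $D$ and each $u_w$ is nonincreasing. Then $F(x)=\Pe(x-X\in D)$ is log-concave. This applies to every GGC$(\nu)$ with $\nu$ carried by $D$.
\end{cor}

\begin{proof}
Choose $\eta$ with $\ip\eta w>0$ on $D\setminus\{0\}$. Let $Y$ have density proportional to $e^{-\ip\eta x}\I(x\in D)$, and let $\tilde X$ be the tilt of $X$ by $-\eta$. The substitution $v=w/\ip\eta w$, $t=r\ip\eta w$ puts the L\'evy measure of $\tilde X$ in the form \eqref{levy}.

Each such $v$ lies in $K(Y)$. Indeed, since $D+v\subset D$, the integral $I=\int_De^{\ip{\xi-\eta}x}dx$ satisfies $I\ge e^{\ip\xi v-1}I$. So it is infinite when $\ip\xi v>1$.

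By Theorem 3.1, $\tilde X+Y$ is log-concave. Its density is proportional to $e^{-\ip\eta x}F(x)$, so $F$ agrees almost everywhere with a log-concave function. Let $U$ be uniform on a ball inside $D$. Then $\E[F(x+\epsilon U)]$ is log-concave everywhere, and decreases to $F(x)$ as $\epsilon\downarrow0$.
\end{proof}

\begin{rem}
The L\'evy measures in Corollary 3.1 belong to the class $\mathcal U$ of Jurek (1985). The corollary extends the known log-concavity of the distribution function of the multivariate gamma law of Pr\'ekopa and Sz\'antai (1978); see Pr\'ekopa (1995).
\end{rem}

\section{Log-concave GGC and self-decomposable exponential families}

Both theorems of this section rest on the following result.

\begin{prop}
Let $Y$ be log-concave, and let $X$ be infinitely divisible with L\'evy measure given by \eqref{levy} and \eqref{ell}. Put $Z=X+Y$ and $K=\conv(K(Y)\cup\supp\sigma)$. Assume that $\supp\sigma\subset K(Z)$. Then the following are equivalent.
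\begin{enumerate}
\item[(i)] $Z$ is log-concave.
\item[(ii)] $\ip\xi Z$ is log-concave for every $\xi\in\R^d$.
\item[(iii)] $Z$ satisfies the pole condition.
\item[(iv)] $K$ is compact, and $m(v)\ge1$ for every extreme point $v$ of $K$ outside $K(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma 3.1.

Assume (iii). Then $K(Z)$ is compact, and hence so are $\supp\sigma$ and $K$. Let $v_0\notin K(Y)$ be an exposed point of $K$. It must belong to $\supp\sigma$. Since $0\in K(Y)$, an exposing linear form is positive at $v_0$. So there is $\xi$ with
\[
\ip\xi{v_0}=1,\qquad\ip\xi v<1\quad\text{for }v\in K\setminus\{v_0\}.
\]
By \eqref{bipolar}, $\xi\in\Theta(Y)$, so $\log L_Y(s\xi)$ is bounded on $[0,1]$. Lemma 3.3 now gives $s\xi\in\Theta(Z)$ for $0\le s<1$, and
\[
L_Z(s\xi)=(1-s)^{-m(v_0)+o(1)}\qquad\text{as }s\uparrow1 .
\]
Because $v_0\in K(Z)$, we have $s\xi\notin\Theta(Z)$ for $s>1$. Thus $\xi$ is a boundary point of $\Theta(Z)$, and \eqref{pole} forces $m(v_0)\ge1$.

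Now let $v\notin K(Y)$ be any extreme point of $K$, and choose a closed ball about $v$ that misses $K(Y)$. Every exposed point in this ball has $m\ge1$, so by Lemma 3.3(i) the ball contains only finitely many of them. By Straszewicz's theorem, $v$ is one of them. This proves (iv).

Assume (iv), and let $\mathcal E$ be the set of extreme points of $K$ outside $K(Y)$. By Lemma 3.3(i), $\mathcal E$ is at most countable and $\sum_{v\in\mathcal E}|v|^2<\infty$. With independent standard exponential variables $E_v$, the series
\[
X_0=\sum_{v\in\mathcal E}(E_v-1)v
\]
converges in $L^2$, and its sum is log-concave. We have $X\overset d=X_0+X_1$, where the L\'evy measure of $X_1$ is obtained from that of $X$ by replacing $\ell_v$ with $\ell_v-1/\sigma(\{v\})$ for $v\in\mathcal E$. These functions are nonincreasing, and they are nonnegative because $m(v)\ge1$.

The vector $Y_0=Y+X_0$ is log-concave. Any $\xi\in\Theta(Y_0)$ lies in $\Theta(Y)$ and satisfies $\ip\xi v<1$ for all $v\in\mathcal E$. Hence $K(Y_0)$ contains $K(Y)\cup\mathcal E$. It therefore contains all extreme points of $K$, and so contains $K$. Theorem 3.1, applied to $Y_0$ and $X_1$, gives (i).
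\end{proof}

\begin{thm}
Let $X$ be GGC$(\nu)$ on $\R^d$, and let $Y$ be an independent log-concave vector. The following are equivalent.
\begin{enumerate}
\item[(i)] $X+Y$ is log-concave.
\item[(ii)] $\ip\xi{X+Y}$ is log-concave for every $\xi\in\R^d$.
\item[(iii)] $X+Y$ satisfies the pole condition.
\item[(iv)] $\supp\nu$ is bounded, and $\nu(\{v\})\ge1$ for every extreme point $v$ of $\conv(K(Y)\cup\supp\nu)$ outside $K(Y)$.
\end{enumerate}
In particular, $X$ is log-concave if and only if $\supp\nu$ is bounded and $\nu(\{v\})\ge1$ for every non-zero extreme point $v$ of $\conv(\{0\}\cup\supp\nu)$.
\end{thm}

\begin{proof}
If $\ip\xi v>1$ for some $v\in\supp\nu$, then the same holds on a set of positive $\nu$-measure. By \eqref{ggc}, $\int_{|x|>1}e^{\ip\xi x}\Lambda(dx)=\infty$. Hence $\supp\nu\subset K(X)\subset K(X+Y)$, and Proposition 4.1 applies. For the last statement take $Y=0$, so that $K(Y)=\{0\}$.
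\end{proof}

\subsection{Some examples}

Let $X=(G_a+\lambda G_c,\;G_b+\lambda G_c)$ with $\lambda>0$, where the same $G_c$ appears in both coordinates. For $\lambda\le1/2$ this vector is log-concave exactly when $a,b\ge1$, whatever the value of $c$. For $\lambda>1/2$ it is log-concave exactly when $a,b,c\ge1$.

Let $(X_t)$ be a L\'evy process with $X_1$ a GGC$(\nu)$, where $\nu\neq0$. Then $X_t$ is GGC$(t\nu)$. If $\supp\nu$ is unbounded, $X_t$ is not log-concave for any $t>0$. Otherwise, let $a$ be the infimum of $\nu(\{v\})$ over the non-zero extreme points in Theorem 4.1. For $t>0$, the vector $X_t$ is log-concave exactly when $ta\ge1$.

Finally, let $(\gamma_s)$ be a standard gamma subordinator, and let $h:[0,\theta]\to\R^d$ be bounded and measurable. The integral $\int_0^\theta h(s)\,d\gamma_s$ is log-concave exactly when $h$ spends at least one unit of time at each non-zero extreme point of the convex hull of $0$ and its essential range.

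\subsection{Exponential families of self-decomposable laws}

An infinitely divisible law is self-decomposable if and only if $\Lambda(bB)\le\Lambda(B)$ for all $b>1$ and all Borel sets $B$. Equivalently,
\begin{equation}\label{sd}
\Lambda(B)=\int\lambda(dw)\int_0^\infty\I(rw\in B)\,r^{-1}k_w(r)\,dr ,
\end{equation}
where $\lambda$ is a finite measure on the unit sphere, and each $k_w$ is nonincreasing, right-continuous and not identically zero (Sato 1999, Section 15).

Every exponential tilt of a GGC is self-decomposable. The same is true of many other laws; see Bar-Lev, Bshouty and Letac (1992) for this property on the line. It turns out to be the only property that the classification needs.

\begin{thm}
Let $X$ be a random vector in $\R^d$ whose tilt by $\xi$ is self-decomposable for every $\xi\in\Theta(X)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is log-concave.
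\item[(ii)] $\ip\xi X$ is log-concave for every $\xi\in\R^d$.
\item[(iii)] $X$ satisfies the pole condition.
\end{enumerate}
When these hold, there is a set $\mathcal E\subset\R^d$ with $\sum_{v\in\mathcal E}|v|^2<\infty$ such that
\[
\Theta(X)=\{\xi:\ip\xi v<1\text{ for all }v\in\mathcal E\}.
\]
In particular, $\Theta(X)$ is open and locally polyhedral.
\end{thm}

\begin{proof}
Each of (i)--(iii) makes $\Theta(X)$ a neighbourhood of $0$, so we assume this. Write $\Lambda$ as in \eqref{sd}. Self-decomposability of the tilt by $\xi$ says that, for each $b>1$,
\[
e^{br\ip\xi w}k_w(br)\le e^{r\ip\xi w}k_w(r)\qquad\text{for almost every }(w,r).
\]
Apply this with rational $b$ and with $\xi$ in a countable dense subset of $\Theta(X)$. By right-continuity, for $\lambda$-almost every $w$ the function $e^{r\ip\xi w}k_w(r)$ is nonincreasing in $r$ for all these $\xi$.

Put $\rho(w)=\sup_{\xi\in\Theta(X)}\ip\xi w>0$. Since $k_w$ is positive near $0$, it follows that, for almost every $w$, the number $\rho(w)$ is finite and $e^{r\rho(w)}k_w(r)$ is nonincreasing. Now set
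\[
v=w/\rho(w),\qquad \ell_v(t)=e^tk_w(t/\rho(w)),
\]
and let $\sigma$ be the image of $\lambda$ under the injective map $w\mapsto v$. Then \eqref{sd} takes the form given by \eqref{levy} and \eqref{ell}, and each $v$ lies in the closed set $K(X)$. Proposition 4.1 with $Y=0$ gives the equivalence.

For the last statement, take $\mathcal E$ from the proof of that proposition. We saw there that every $\xi\in\Theta(X)$ satisfies $\ip\xi v<1$ on $\mathcal E$. Conversely, suppose that $\ip\xi v<1$ on $\mathcal E$. Since $\mathcal E$ can accumulate only at $0$, there is $q\in(0,1)$ with $\ip\xi v\le q$ on $K\supset\supp\sigma$. The part of \eqref{levy} with $t\le1$ has bounded support. The part with $t>1$ contributes to $\int_{|x|>1}e^{\ip\xi x}\Lambda(dx)$ at most
\[
\int|v|^2\ell_v(1)\,\sigma(dv)\int_1^\infty te^{-(1-q)t}\,dt<\infty .
\]
So $\xi\in\Theta(X)$.
\end{proof}

\begin{rem}
Self-decomposability of $X$ alone is not enough. For $d\ge2$, the laws with characteristic functions $(1+|\xi|^2)^{-a}$, $a>0$, are self-decomposable, and $\Theta$ is a ball. For $a=1$ all marginals are Laplace laws, but the density is unbounded and so is not log-concave. For $a=(d+1)/2$ the density is proportional to $e^{-|x|}$, so it is log-concave although $\Theta$ is not locally polyhedral. By Theorem 4.2, some tilt of this law is not self-decomposable, in agreement with Takano (1989).
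\end{rem}

\section{A Brunn--Minkowski theorem for Dirichlet means}

If $\nu$ is a sum of $\theta$ unit point masses, then $M(\nu)$ is a linear image of the uniform law on a $(\theta-1)$-dimensional simplex. By Brunn's theorem, its density raised to the power $1/(\theta-d-1)$ is concave. The next result finds all parameters $\nu$, with real total mass, for which this remains true.

For $p>0$, call a density $g$ \emph{$1/p$-concave} if it is positive on an open convex set, vanishes elsewhere, and $g^{1/p}$ is concave on that set. For $p=0$ this means that $g$ is constant on that set.

\begin{thm}
Let $\nu$ be a measure on $\R^d$ with total mass $\theta<\infty$ and a finite logarithmic moment, not carried by an affine hyperplane. Let $C$ be the closed convex hull of its support. The following are equivalent.
\begin{enumerate}
\item[(i)] $C$ is a polytope, and $\nu(\{v\})\ge1$ for every vertex $v$ of $C$.
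\item[(ii)] $(G_\theta,G_\theta M(\nu))$ is log-concave.
\item[(iii)] $\theta\ge d+1$, and $M(\nu)$ has a $1/(\theta-d-1)$-concave density.
\item[(iv)] $\theta\ge2$, and $\ip\xi{M(\nu)}$ has a $1/(\theta-2)$-concave density for every $\xi\ne0$.
\end{enumerate}
\end{thm}

\begin{proof}
When $C$ is compact, the non-zero extreme points of $\conv(\{0\}\cup\supp\hat\nu)$ are the points $(1,v)$ with $v$ extreme in $C$. Only finitely many points can have mass at least one. So (i) and (ii) are equivalent by \eqref{lift} and Theorem 4.1.

Put $p=\theta-d-1$. If $M(\nu)$ has density $g$, then $(G_\theta,G_\theta M(\nu))$ has density
\begin{equation}\label{cone}
e^{-t}F(t,x),\qquad F(t,x)=t^{p}g(x/t)/\Gamma(\theta),\qquad t>0 .
\end{equation}
Under (iii) with $p>0$, the function $t\,g(x/t)^{1/p}$ is concave on an open convex cone. With $p=0$, the function $F$ is constant on such a cone. In both cases (ii) follows.

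Assume (i) and (ii). The polytope $C$ has at least $d+1$ vertices, so $p\ge0$. If $p=0$, then $\nu$ consists of unit masses at the vertices of a simplex, and $M(\nu)$ is uniform. Suppose $p>0$. Since $\supp\hat\nu$ spans $\R^{d+1}$, the vector in (ii) is not carried by a hyperplane, so it has a log-concave density. Hence $M(\nu)$ has a density $g$, and \eqref{cone} holds almost everywhere.

Choose the log-concave version of $F$. It is positive and continuous on the interior of the support, which is an open convex cone, and so is homogeneous of degree $p$ there. Thus $F^{1/p}$ is positive, homogeneous of degree one and has convex superlevel sets. Such a function is concave. Setting $t=1$ gives (iii).

Finally, $\ip\xi{M(\nu)}$ is the Dirichlet mean whose parameter is the image of $\nu$ under $v\mapsto\ip\xi v$. By the case $d=1$ of what we have proved, (iv) says that each such image has bounded support and mass at least one at both endpoints. This follows from (i). Conversely, it makes $C$ compact and gives mass at least one to each exposed point of $C$. There are then finitely many exposed points, and Straszewicz's theorem gives (i).
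\end{proof}

\begin{rem}
By Borell (1975), (iii) is equivalent to the inequality
\[
\Pe\big(M(\nu)\in(1-s)A+sB\big)^{\frac1{\theta-1}}\ge(1-s)\,\Pe(M(\nu)\in A)^{\frac1{\theta-1}}+s\,\Pe(M(\nu)\in B)^{\frac1{\theta-1}}
\]
with $\theta>1$, for all $0<s<1$ and all compact sets $A,B$ of positive probability. Plain log-concavity of $M(\nu)$ is a weaker property. If $\nu$ is $\theta$ times the arcsine law, then $M(\nu)$ is \textsc{Beta}$(\theta+1/2,\theta+1/2)$ by Cifarelli and Melilli (2000). This law is log-concave for $\theta\ge1/2$, although $\nu$ has no atoms.
\end{rem}

\begin{rem}
The gamma tilting of James (2006, Proposition 3.2) moves $\nu$ by a projective map, whose vector form is $v\mapsto v/(1+\ip\eta v)$. When the denominator is positive on $C$, this map preserves condition (i). So all four properties are invariant under gamma tilting.
\end{rem}

\begin{cor}
Give $P$ a Dirichlet prior with parameter $aH$, where $a>0$ and $H$ is a probability measure with a finite logarithmic moment. Observe $x_1,\dots,x_n\in\R^d$, not all in one hyperplane. If $H$ is carried by $\conv\{x_1,\dots,x_n\}$, then the posterior density of $\int v\,P(dv)$ is $1/(a+n-d-1)$-concave. If $H$ has no atoms, this condition is also necessary.
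\end{cor}

\begin{proof}
The posterior is a Dirichlet process with parameter $aH+\sum_i\delta_{x_i}$ (Ferguson 1973). Apply Theorem 5.1.
\end{proof}

\section{Tilted Linnik laws and occupation times of skew Bessel processes}

Fix $0<\alpha<1$, $\theta>-\alpha$, and positive probabilities $p_0,\dots,p_d$ with sum one, where $d\ge1$. Let $(P_i)$ have the Poisson--Dirichlet law PD$(\alpha,\theta)$. Give the $P_i$ independent labels, equal to $j$ with probability $p_j$, and let $A_j$ be the total mass labelled $j$. Write $A=(A_1,\dots,A_d)$ and $\bar A=(A_0,\dots,A_d)$.

For $\theta=0$, the $A_j$ are the times spent on the rays, up to time one, by a Bessel process of dimension $2-2\alpha$ whose excursions choose among $d+1$ rays with probabilities $p_j$ (Barlow, Pitman and Yor 1989). The case $\theta=\alpha$ is the bridge, and $d=1$ gives the skew processes and bridges studied by James (2006).

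Let $Q$ be the law of $A$ when $\theta=0$. In that case $\bar A$ is distributed as $(p_j^{1/\alpha}S_j)_{0\le j\le d}$ divided by its sum, where the $S_j$ are independent positive $\alpha$-stable variables. So $Q$ has no atoms, and its support is the simplex with vertices $e_0=0,e_1,\dots,e_d$. For $\theta>0$, splitting each term of a PD$(0,\theta)$ sequence by an independent PD$(\alpha,0)$ sequence gives PD$(\alpha,\theta)$ (Pitman and Yor 1997, Proposition 22). Hence
\begin{equation}\label{py}
A\overset d=M(\theta Q),\qquad\theta>0 .
\end{equation}
For $d=1$ this is Proposition 4.5 of James (2006). The vector $G_\theta\bar A$ is the multivariate version of the tilted Linnik variable of that paper.

\begin{prop}
Let $\theta>0$.
\begin{enumerate}
\item[(i)] The vector $G_\theta\bar A$ is not log-concave, but its distribution function is.
\item[(ii)] The function $x\mapsto\big(\E[\min_j(x_j/A_j)^\theta]\big)^{1/\theta}$ is concave on $(0,\infty)^{d+1}$.
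\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{py}, $G_\theta\bar A$ is a GGC whose Thorin measure is non-zero, has no atoms and is carried by the positive orthant. Theorem 4.1 and Corollary 3.1 give (i).

For (ii), note that $\min_jx_j/A_j\le\sum_jx_j$. So, as $\epsilon\downarrow0$,
\[
\epsilon^{-\theta}\,\Pe(G_\theta A_j\le\epsilon x_j\text{ for all }j)\longrightarrow\E[\min_j(x_j/A_j)^\theta]/\Gamma(\theta+1).
\]
The limit is positive, log-concave and homogeneous of degree $\theta$. Its $\theta$-th root is therefore concave.
\end{proof}

Observing the process at a few times changes the picture. Choose $n\ge1$ independent uniform times in $[0,1]$, independently of the process. Record the ray occupied at each time, and which times fall in the same excursion. For general $\theta$, this means sampling $n$ indices from $(P_i)$ and recording their labels and ties. Suppose that $n_j$ of the times are spent on ray $j$, in $k_j$ distinct excursions.

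\begin{prop}
Given this record, the following are equivalent.
\begin{enumerate}
\item[(i)] $\theta+n\ge d+1$, and the conditional density of $A$ is $1/(\theta+n-d-1)$-concave.
\item[(ii)] $n_j-\alpha k_j\ge1$ for $j=0,\dots,d$.
\end{enumerate}
In particular, for every choice of skewness parameters, $A$ is conditionally log-concave once some excursion on each ray has been observed twice.
\end{prop}

\begin{proof}
Let $k=\sum_jk_j$, and let $r_1,\dots,r_k$ be the numbers of sample times in the observed excursions. By Pitman (1996, Corollary 20), the lengths of these excursions and the remaining time are conditionally Dirichlet$(r_1-\alpha,\dots,r_k-\alpha,\theta+k\alpha)$. The remaining time is divided according to an independent PD$(\alpha,\theta+k\alpha)$ sequence.

Since $\theta+k\alpha>0$, identity \eqref{py} applies to this remainder. Adding the corresponding independent gamma processes shows that $A$ is conditionally distributed as $M(\nu)$, with
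\[
\nu=\sum_{j=0}^d(n_j-\alpha k_j)\,\delta_{e_j}+(\theta+k\alpha)\,Q .
\]
This measure has total mass $\theta+n$. The convex hull of its support is the simplex, and the mass at the vertex $e_j$ is $n_j-\alpha k_j$. Theorem 5.1 gives the equivalence. Finally, $k_j\le n_j-1$ implies $n_j-\alpha k_j\ge1$.
\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bar-Lev, S.K., Bshouty, D. and Letac, G. (1992). Natural exponential families and self-decomposability. \emph{Statist. Probab. Lett.} \textbf{13}, 147--152.

Barlow, M., Pitman, J. and Yor, M. (1989). Une extension multidimensionnelle de la loi de l'arc sinus. \emph{S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. \textbf{1372}, 294--314.

Barndorff-Nielsen, O.E., Maejima, M. and Sato, K. (2006). Some classes of multivariate infinitely divisible distributions admitting stochastic integral representations. \emph{Bernoulli} \textbf{12}, 1--33.

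Borell, C. (1974). Convex measures on locally convex spaces. \emph{Ark. Mat.} \textbf{12}, 239--252.

Borell, C. (1975). Convex set functions in $d$-space. \emph{Period. Math. Hungar.} \textbf{6}, 111--136.

Cifarelli, D.M. and Melilli, E. (2000). Some new results for Dirichlet priors. \emph{Ann. Statist.} \textbf{28}, 1390--1413.

Cifarelli, D.M. and Regazzini, E. (1990). Distribution functions of means of a Dirichlet process. \emph{Ann. Statist.} \textbf{18}, 429--442.

Cordero-Erausquin, D., Fradelizi, M. and Maurey, B. (2004). The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. \emph{J. Funct. Anal.} \textbf{214}, 410--427.

Curry, H.B. and Schoenberg, I.J. (1966). On P\'olya frequency functions IV: the fundamental spline functions and their limits. \emph{J. Analyse Math.} \textbf{17}, 71--107.

Ferguson, T.S. (1973). A Bayesian analysis of some nonparametric problems. \emph{Ann. Statist.} \textbf{1}, 209--230.

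Gaunt, R.E. and Ouimet, F. (2026). Log-convexity and log-concavity of noncentral gamma sums and differences. arXiv:2607.09499.

James, L.F. (2006). Gamma tilting calculus for GGC and Dirichlet means with applications to Linnik processes and occupation time laws for randomly skewed Bessel processes and bridges. arXiv preprint, October 2006.

Jurek, Z.J. (1985). Relations between the $s$-selfdecomposable and selfdecomposable measures. \emph{Ann. Probab.} \textbf{13}, 592--608.

Livshyts, G., Marsiglietti, A., Nayar, P. and Zvavitch, A. (2017). On the Brunn--Minkowski inequality for general measures with applications to new isoperimetric-type inequalities. \emph{Trans. Amer. Math. Soc.} \textbf{369}, 8725--8742.

Pitman, J. (1996). Some developments of the Blackwell--MacQueen urn scheme. In \emph{Statistics, Probability and Game Theory}, IMS Lecture Notes Monogr. Ser. \textbf{30}, 245--267.

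Pitman, J. and Yor, M. (1997). The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator. \emph{Ann. Probab.} \textbf{25}, 855--900.

Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} \textbf{34}, 335--343.

Pr\'ekopa, A. (1995). \emph{Stochastic Programming.} Kluwer, Dordrecht.

Pr\'ekopa, A. and Sz\'antai, T. (1978). A new multivariate gamma distribution and its fitting to empirical streamflow data. \emph{Water Resources Res.} \textbf{14}, 19--24.

Rockafellar, R.T. (1970). \emph{Convex Analysis.} Princeton University Press.

Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions.} Cambridge University Press.

Takano, K. (1989). On mixtures of the normal distribution by the generalized gamma convolutions. \emph{Bull. Fac. Sci. Ibaraki Univ. Ser. A} \textbf{21}, 29--41.

Yamazato, M. (1982). On strongly unimodal infinitely divisible distributions. \emph{Ann. Probab.} \textbf{10}, 589--601.

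Yamazato, M. (1995). On strongly unimodal infinitely divisible distributions of class CME. \emph{Theory Probab. Appl.} \textbf{40}, 518--532.
\par}

\end{document}
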